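\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\AAA}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Universal products]{Universal products of three projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find three subspaces of a Euclidean space of dimension $O(n+\log\log\frac1\eps)$ such that every contraction of $\R^n$ is within $\eps$ of a product of the three orthogonal projections. This dimension is optimal up to a constant factor. In particular, three subspaces of $\R^d$ can turn a vector through a right angle with a loss of norm that is doubly exponentially small in $d$, and they cannot do better. For every $K\geq3$, the best constants in the inequality and in the extension theorem of Kirchheim, Kopeck\'a and M\"uller for $K$ subspaces of $\R^d$ are $K^{2^{\Theta(d)}}$.
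\end{abstract}

\maketitle

\section*{Introduction}

Suppose that $L_1,\dots,L_K$ are closed subspaces of a real Hilbert space. Starting from a point $z_0$, we project onto them in any order:
\begin{equation}\label{iter}
z_n=L_{k_n}z_{n-1},\qquad k_n\in\{1,\dots,K\}.
\end{equation}
Here a subspace and its orthogonal projection have the same name. The iterates converge in norm if $K=2$ \cite{N}, if the order is periodic or quasiperiodic \cite{Ha,S}, or if the space is finite dimensional \cite{Pr}. Amemiya and Ando \cite{AA} proved that they always converge weakly, and asked about the norm. Paszkiewicz \cite{P} gave a counterexample with five subspaces, and Kopeck\'a and M\"uller \cite{KM} gave one with three. Kopeck\'a and Paszkiewicz \cite{KP} simplified the construction and found three subspaces for which every nonzero point has a divergent sequence of iterates. See \cite{K} for later work.

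These examples are assembled from finite dimensional blocks. Within a block, a long product turns a unit vector into an orthogonal one and hardly shortens it. How good can a block of a given dimension be, and what else can it do?

The first question concerns the smallest constant $c(K,d)$ such that
\begin{equation}\label{kkm}
|z_0-z_n|^2\leq c(K,d)\,\bigl(|z_0|^2-|z_n|^2\bigr)
\end{equation}
for all subspaces $L_1,\dots,L_K$ of $\R^d$ and all sequences (\ref{iter}). Unlike the estimates in \cite{GT}, this inequality is uniform in the angles between the subspaces. Kirchheim, Kopeck\'a and M\"uller \cite{KKM1,KKM2} proved that $c(K,d)$ is finite, by means of a Whitney-type extension theorem. A bound independent of $d$ would have answered the question of Amemiya and Ando positively. Hence $c(3,d)$ is unbounded, and so is the constant in the extension theorem \cite{KM}. The blocks of \cite{KP} spend a bounded number of dimensions on each small step along a quarter circle. This gives a lower bound for $c(3,d)$ that is linear in $d$, and we know of no better one in the literature.

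The true growth is doubly exponential, already for three subspaces. In Theorem~\ref{growth} we show that, with an absolute constant $C$,
$$
K^{2^{d/6-4}}\leq c(K,d)\leq K^{C2^d}\qquad\text{for all }K\geq3,\ d\geq30.
$$
By Theorem~\ref{whitney}, the same holds for the best constant in the extension theorem.

As for the second question, a single block can do everything. Theorem~\ref{universal} provides three subspaces of a space of dimension at most
$$
12n+6\log_2\log_2(n/\eps)+32
$$
whose products approximate {\em every} contraction of $\R^n$ within $\eps$. In Theorem~\ref{optimal} we show that the least possible dimension is of the exact order $n+\log\log\frac1\eps$. For instance, with only three projections in $\R^d$ a unit vector can be sent close to its antipode and back $2^{2^{\Theta(d)}}$ times.

The paper has five sections.

In Section~\ref{words} we show that products of projections imitate two operations of linear algebra: intersecting subspaces and taking their linear images. These operations suffice to eliminate variables from linear equations in the manner of Fourier and Motzkin \cite[\S12.2]{Sch}. We also show that three subspaces can stand in for any number of equations, at the price of two dimensions for each equation.

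In Section~\ref{small} we use elimination to square the number of available lines again and again. A similar squaring underlies the lower bound of Davenport and Heintz \cite{DH} for quantifier elimination. Section~\ref{all} passes from lines to all subspaces, and then to all contractions.

Section~\ref{upper} contains the upper bound and does not depend on the preceding sections. In Section~\ref{sharp} we put the two bounds together.

\bigskip

{\bf Notation.} All spaces are real, and $\R^n\subset\R^d$ for $n\leq d$ in the usual way. A {\em word} in given subspaces is a finite product of the orthogonal projections onto them. A {\em contraction} is a linear operator of norm at most one. We identify a homogeneous linear equation with the space of its solutions. An equation {\em contains} a variable if the coefficient of that variable is not zero.

\section{Words imitate intersections and linear images}\label{words}

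Fix $K,d\in\NN$. We call subspaces $V_1,\dots,V_r$ of $\R^d$ {\em approximable} if for every $\eps>0$ there are $K$ subspaces of $\R^d$, and words $w_1,\dots,w_r$ in them, such that $\|w_j-V_j\|<\eps$ for all $j$. The $K$ subspaces may depend on $\eps$. Thus a limit of approximable families is approximable. We will also use that
\begin{equation}\label{tele}
\|A_1\cdots A_m-B_1\cdots B_m\|\leq\sum_{i=1}^m\|A_i-B_i\|
\end{equation}
for contractions $A_i,B_i$.

The key is to ask for approximability in all positions at once. Let $U$ be a vector space with $\dim U\leq d$. A finite family of subspaces of $U$ is {\em $(K,d)$-constructible} if every injective linear map $U\to\R^d$ takes it to an approximable family. No scalar product on $U$ is involved. Any $K$ subspaces of $U$ form a constructible family, and members of a constructible family may be discarded.

\begin{lemma}\label{rules}
Let $V_1,\dots,V_r\subset U$ be $(K,d)$-constructible.
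\begin{enumerate}
\item[(i)] The family remains $(K,d)$-constructible if we add $V_i\cap V_j$ to it.
\item[(ii)] Let $\dim U'\leq d$, and let $\pi:U\to U'$ be a linear map which is injective on each $V_j$. Then $\pi V_1,\dots,\pi V_r$ is $(K,d)$-constructible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Injective maps preserve intersections. For subspaces $V,V'$ of $\R^d$ we have $(VV')^m\to V\cap V'$ in the operator norm by \cite{N}. So the claim follows from (\ref{tele}).

(ii) Let $\iota:U'\to\R^d$ be injective. As $\dim U\leq d$, there are injective linear maps $\iota_m:U\to\R^d$ converging to $\iota\pi$. Each family $\iota_mV_1,\dots,\iota_mV_r$ is approximable. Since $\iota\pi$ is injective on $V_j$, the projections onto $\iota_mV_j$ converge to the projection onto $\iota\pi V_j$. Hence the limit family is approximable.
\end{proof}

We need only one case of (ii): a coordinate may be {\em deleted} whenever its axis lies in no member of the family. For equations this gives the following rule, which we call {\em eliminating} $y$.

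\begin{lemma}\label{elim}
Consider a $(K,d)$-constructible family of equations in the variables $(x,y)\in U\times\R$, at least one of which contains $y$. Then the following equations in $x$ form a $(K,d)$-constructible family: the members which do not contain $y$, and all equations obtained by solving one member for $y$ and substituting the result into another.
\end{lemma}
\begin{proof}
Form all intersections $E\cap E'$ of two members such that $E$ contains $y$, and discard the rest. None of these intersections includes the $y$-axis, so we may delete $y$. The image of $E\cap E'$ is the equation obtained by substituting from $E$ into $E'$. If $E'$ does not contain $y$, this is $E'$ itself.
\end{proof}

Next we replace many equations by three subspaces. Two of the three produce a chain of subspaces. This is the idea behind \cite[Lemma~2.2]{KP}, which goes back to \cite{P}. The third is a graph, and the chain cuts the equations out of it one at a time.

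\begin{lemma}\label{three}
Let $\dim U=n$, let $f_1,\dots,f_r$ be linear forms on $U$, and let $V_1,\dots,V_q$ be subspaces of $U$, where $q\geq0$. Then the family
$$
\ker f_1,\dots,\ker f_r,\ V_1,\dots,V_q
$$
is $(q+3,\,n+2r)$-constructible.
\end{lemma}
\begin{proof}
Put $f=(f_1,\dots,f_r)$. In the space $U\times\R^r\times\R^r$ with the coordinates $(x,y,z)$ we start from
$$
X=\{z=0\},\qquad Y=\{z=y\},\qquad Z=\{y=f(x),\ z=0\},
$$
and from the $q$ subspaces of $Z$ which lie over $V_1,\dots,V_q$. Subspaces keep their names when coordinates are deleted.

For $i=r,r-1,\dots,1$ we do the following. At this stage the remaining $z$-coordinates are $z_1,\dots,z_i$, and $Y=\{z_1=y_1,\dots,z_i=y_i\}$. We add to the family
$$
F_i=X\cap Y=\{z=0,\ y_1=\dots=y_i=0\}.
$$
The $z_i$-axis does not lie in $Y$, and all other members are contained in $X$. So we may delete $z_i$. After the last stage we discard $X$ and $Y$.

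For $i=1,\dots,r$ we then do the following. At this stage the remaining $y$-coordinates are $y_i,\dots,y_r$, and $F_j=\{y_i=\dots=y_j=0\}$ for $j\geq i$. We replace $F_i$ by $Z\cap F_i$, which is the part of $Z$ over $\ker f_i$. Every member is now either a subspace of the graph $Z$ or some $F_j$ with $j>i$. None of them includes the $y_i$-axis, so we may delete $y_i$.

We end up in $U$ with a family which includes the required one.
\end{proof}

\section{The loss may be doubly exponentially small}\label{small}

As in \cite{P,KM,KP}, we turn a vector by projecting it onto many lines which divide a right angle.

\begin{lemma}\label{lines}
Let $N\geq2$. If the lines $y=at$, $a=0,\dots,N-1$, in the $(t,y)$-plane are $(K,d)$-constructible, then $c(K,d)\geq(N-1)/4$.
\end{lemma}
\begin{proof}
The map $(t,y)\mapsto((N-1)t-y)e_1+ye_2$ takes the $a$-th line to the line $g_a\subset\R^d$ through
$$
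p_a=\Bigl(1-\frac a{N-1}\Bigr)e_1+\frac a{N-1}\,e_2.
$$
We have $|p_a|\geq1/\sqrt2$ and $|p_{a+1}-p_a|=\sqrt2/(N-1)$. So the sine of the angle between $g_a$ and $g_{a+1}$ is at most $2/(N-1)$. Hence the vector $v=g_{N-1}\cdots g_1e_1$ satisfies $1-|v|^2\leq4/(N-1)$, and it is orthogonal to $e_1$.

By (\ref{tele}), $v$ is a limit of vectors $we_1$, where $w$ is a word in some $K$ subspaces of $\R^d$. Passing to the limit in (\ref{kkm}) gives
$$
1\leq|e_1-v|^2\leq 4c(K,d)/(N-1).\qedhere
$$
\end{proof}

Two more variables and two more equations square the number of lines.

\begin{lemma}\label{square}
Let $N\geq2$ and $k\geq0$. Suppose that a $(K,d)$-constructible family of equations includes
\begin{equation}\label{system}
\begin{split}
&y_0=at\qquad(a=0,\dots,N-1),\\
&y_i=z_i,\qquad y_{i+1}=y_i+N^{2^i}z_i\qquad(i=0,\dots,k-1).
\end{split}
\end{equation}
Then eliminating $y_0,z_0,\dots,y_{k-1},z_{k-1}$, in this order, yields all the equations $y_k=at$ with $a=0,\dots,N^{2^k}-1$. Members which contain none of the eliminated variables are kept.
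\end{lemma}
\begin{proof}
Put $M=N^{2^i}$, and suppose that we have $y_i=at$ for all $0\leq a<M$. Eliminating $y_i$ gives $z_i=at$ and $y_{i+1}=a't+Mz_i$ for all $0\leq a,a'<M$. Eliminating $z_i$ then gives $y_{i+1}=(a'+Ma)t$. The number $a'+Ma$ runs through $0,\dots,M^2-1$.
\end{proof}

We can now bound $c(K,d)$ from below. The second estimate is better when $K$ is much larger than $2^d$.

\begin{theorem}\label{lower}
For $K\geq3$ and $k\geq0$,
$$
c(K,6k+6)\geq\tfrac14\bigl((K-1)^{2^k}-1\bigr).
$$
For $d\geq2$ and $N\geq2$,
$$
c(2^{d-2}N,d)\geq\tfrac14\bigl(N^{2^{d-2}}-1\bigr).
$$
\end{theorem}
\begin{proof}
With $N=K-1$, the system (\ref{system}) has $2k+2$ variables and $(2k+2)+(K-3)$ equations. By Lemma~\ref{three} with $r=2k+2$ and $q=K-3$, it is $(K,6k+6)$-constructible. Lemmas~\ref{square} and \ref{lines} give the first estimate.

For the second we use the variables $t,x_1,\dots,x_{d-1}$. A {\em pencil} of order $j$ and size $M$ is a family $\ell=at$, $0\leq a<M$, where $\ell$ is a linear form in $x_1,\dots,x_j$ which contains $x_j$. A pencil $\ell=at$ of order $j$ and size $M^2$ arises by eliminating $x_{j+1}$ from the two pencils
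$$
x_{j+1}=at\qquad\text{and}\qquad \ell-Mx_{j+1}=at,
$$
both of order $j+1$ and size $M$. Hence the pencil $x_1=at$ of size $N^{2^{d-2}}$ arises from $2^{d-2}$ pencils of order $d-1$ and size $N$. These consist of $2^{d-2}N$ subspaces of $\R^d$, and Lemma~\ref{lines} applies.
\end{proof}

\section{All contractions may be approximated at once}\label{all}

Once many lines have been constructed in one plane, their slopes can be used as the coefficients of arbitrary equations. This costs only a bounded number of dimensions for each unknown.

\begin{lemma}\label{rational}
Let $p,k\in\NN$ and $M=2^{2^k-1}$. The family of all subspaces of $\R^p$ defined by homogeneous linear equations with integer coefficients of absolute value less than $M$ is $(3,\,6k+6p+8)$-constructible.
\end{lemma}
\begin{proof}
To the system (\ref{system}) with $N=2$ we add the variables $s_1,\dots,s_p$, $x_1,\dots,x_p$ and the equations
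$$
y_k=s_i,\quad t=x_i\quad(i=1,\dots,p),\qquad\sum_{i=1}^p(s_i-Mx_i)=0.
$$
There are $2k+2p+2$ variables and $2k+2p+3$ equations. By Lemma~\ref{three} the system is $(3,\,6k+6p+8)$-constructible.

Lemma~\ref{square} gives $y_k=at$ for $0\leq a<2M$. Eliminating $y_k$ gives $s_i=at$, and eliminating $t$ gives $s_i=ax_i$, for all $i$ and all such $a$. Finally we eliminate $s_1,\dots,s_p$ and obtain
$$
\sum_{i=1}^p(a_i-M)x_i=0\qquad\text{for all }0\leq a_1,\dots,a_p<2M.
$$
It remains to add intersections by Lemma~\ref{rules}.
\end{proof}

Every contraction is close to a product of projections of controlled length. Rounding the factors to subspaces from Lemma~\ref{rational} proves the main result of this section.

\begin{theorem}\label{universal}
Let $n\in\NN$ and $0<\eps\leq1/4$. There are an integer $d$ with
$$
n\leq d\leq12n+6\log_2\log_2(n/\eps)+32
$$
and three subspaces of $\R^d$ with the following property. For every contraction $T$ of $\R^n$ there is a word $w$ in these subspaces such that
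\begin{equation}\label{univ}
|wx-Tx|\leq\eps|x|\qquad\text{for all }x\in\R^n.
\end{equation}
\end{theorem}
\begin{proof}
Put $m=\lceil9/\eps\rceil$, $k=\lceil\log_2\log_2(n/\eps)\rceil+3$, $M=2^{2^k-1}$ and $d=6k+12n+8$. Then $2M\geq(n/\eps)^8$ and $2m+2\leq22/\eps$, so
\begin{equation}\label{eta}
\eta:=\frac n{M-1}\leq\frac{\eps}{3(2m+2)}.
\end{equation}
Let $\mathcal V$ be the family from Lemma~\ref{rational} with $p=2n$, placed in $\R^{2n}\subset\R^d$. Choose three subspaces of $\R^d$ such that every member of $\mathcal V$ is within $\eta$ of a word in them. They do not depend on $T$.

First we check that every $n$-dimensional subspace $V$ of $\R^{2n}$ is within $\eta$ of a member of $\mathcal V$. Take a $2n\times n$ matrix whose columns form an orthonormal basis of $\R^{2n}\ominus V$. Round its entries to the nearest multiples of $1/(M-1)$. This changes the matrix by at most $\eta<1$ in the operator norm. So the new columns span an $n$-dimensional space, and each unit vector of $\R^{2n}\ominus V$ is within $\eta$ of that space. As the dimensions agree, the two projections differ by at most $\eta$. The orthogonal complement of the new columns in $\R^{2n}$ is the required member.

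Now write $T=QS$ with $Q$ orthogonal and $0\leq S\leq I$. In $\R^{2n}=\R^n\oplus\R^n$ consider the $n$-dimensional subspaces
\begin{align*}
G&=\{(S^{1/2}x,\,(I-S)^{1/2}x):x\in\R^n\},\\
E_j&=\{(x\cos j\theta,\,Qx\sin j\theta):x\in\R^n\},\\
F_j&=\{(x\sin j\theta,\,x\cos j\theta):x\in\R^n\},
\end{align*}
where $\theta=\pi/(2m)$. Then $E_0G(x,0)=(Sx,0)$. The product $E_m\cdots E_1$ sends $(x,0)$ to $(\cos\theta)^m(0,Qx)$, and $F_m\cdots F_1$ sends $(0,x)$ to $(\cos\theta)^m(x,0)$. Therefore
$$
F_m\cdots F_1E_m\cdots E_0G\,(x,0)=(\cos\theta)^{2m}(Tx,0).
$$
Here $1-(\cos\theta)^{2m}\leq m\theta^2\leq3/m\leq\eps/3$. Each of the $2m+2$ factors is within $2\eta$ of a word in our three subspaces. By (\ref{tele}) and (\ref{eta}), the product $w$ of these words satisfies (\ref{univ}).
\end{proof}

\section{The loss cannot be smaller}\label{upper}

We introduce a length in which a projection step costs at most half of its squared Euclidean length. Then we remove the subspaces one dimension at a time, starting from the top, until only points are left. Each stage at most squares the number of subspaces. As in \cite{KKM2}, the tools are functions whose gradients are tangent to the subspaces, but we need them only on small balls.

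In this section $d\geq2$, and a {\em flat} is a proper affine subspace of $\R^d$. For a flat $A$, let $\pi_A$ be the nearest point map and $r_A(x)=|x-\pi_Ax|$. We write $\vec A$ for the orthogonal projection onto the direction space of $A$, and $A^\perp=I-\vec A$.

Let $\GG$ be a finite family of flats, at least one of which is a point. Define
\begin{align*}
B_\GG(x)&=\{v\in\R^d:\ |A^\perp v|\leq r_A(x)\text{ for all }A\in\GG\},\\
\|h\|_{\GG,x}&=\max\{\langle v,h\rangle:\ v\in B_\GG(x)\}.
\end{align*}
The seminorm $\|h\|_{\GG,x}$ is locally bounded and upper semicontinuous in $x$. For a polygonal path $\gamma$ put $\ell_\GG(\gamma)=\int\|\gamma'(t)\|_{\GG,\gamma(t)}\,dt$. Let $D_\GG(x,y)$ be the infimum of $\ell_\GG$ over the polygonal paths from $x$ to $y$. This is a pseudometric. If $A\in\GG$ and $h\perp A$, then $\|h\|_{\GG,x}\leq r_A(x)|h|$, and so
\begin{equation}\label{step}
D_\GG(x,\pi_Ax)\leq\tfrac12r_A(x)^2,\qquad D_\GG(x,x+h)\leq|h|\,(r_A(x)+|h|).
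\end{equation}

Two flats can be nearly parallel and yet cross. We keep track of where they do so by adding flats of lower dimension, in the spirit of Lipschitz stratifications \cite{Mo}. Let $A\neq B$ be flats with $1\leq j=\dim A\leq\dim B$. Choose $o\in A$ nearest to $B$. Choose an orthonormal basis $u_1,\dots,u_j$ of the direction space of $A$ for which the vectors $B^\perp u_i$ are pairwise orthogonal, with norms $1\geq\sigma_1\geq\dots\geq\sigma_j\geq0$. Then
\begin{equation}\label{svd}
r_B\Bigl(o+\sum t_iu_i\Bigr)^2=r_B(o)^2+\sum\sigma_i^2t_i^2.
\end{equation}
For $i=1,\dots,j$ let $C_i(A,B)\subset A$ be the flat given by $t_1=\dots=t_i=0$. Its dimension is $j-i$.

Now fix $K$ flats and two points $a,b$, and start with these $K+2$ flats. For $l=d-2,\dots,0$ in turn, add all the flats $C_i(A,B)$ of dimension $l$ which come from pairs $A,B$ already present. Call the resulting family $\FF$. It includes $C_i(A,B)$ whenever $A,B\in\FF$ and this flat is defined. Each stage adds at most one flat for each ordered pair of distinct members. Hence $\FF$ has at most
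$$
N_j=(K+2)^{2^{d-1-j}}
$$
members of dimension at least $j$. Let $\FF_j$ consist of the members of dimension at most $j$. We abbreviate the subscript $\FF_j$ to $j$.

\begin{lemma}\label{angle}
Let $1\leq j\leq d-1$, and let $A,B\in\FF_j$ with $\dim A\leq\dim B$. If $v\in B_{j-1}(x)$, then
$$
|B^\perp\vec Av|\leq2\sqrt d\,\bigl(r_A(x)+r_B(x)\bigr).
$$
\end{lemma}
\begin{proof}
We may assume that $A\neq B$ and $\dim A\geq1$. Write $\pi_Ax=o+\sum t_iu_i$. The flat $C_i=C_i(A,B)$ belongs to $\FF_{j-1}$ and is orthogonal to $u_i$. Thus
$$
|\langle v,u_i\rangle|\leq r_{C_i}(x)\leq r_A(x)+(t_1^2+\dots+t_i^2)^{1/2}.
$$
By (\ref{svd}) and the ordering of the $\sigma_i$,
$$
\sigma_i(t_1^2+\dots+t_i^2)^{1/2}\leq r_B(\pi_Ax)\leq r_A(x)+r_B(x).
$$
Hence $\sigma_i|\langle v,u_i\rangle|\leq2r_A(x)+r_B(x)$. The lemma follows, because $|B^\perp\vec Av|^2=\sum\sigma_i^2\langle v,u_i\rangle^2$.
\end{proof}

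So, away from the flats of lower dimension, two $j$-dimensional flats which are close to each other are almost parallel. The next lemma shows that such flats shorten distances only by a polynomial factor. We transport a linear function from flat to flat along a tree, and then take a minimum of paraboloids. The latter device is familiar from the extension of functions with Lipschitz gradient, see \cite{W}.

\begin{lemma}\label{local}
Let $1\leq j\leq d-1$ and $q=10dN_j$. Suppose that $\rho=\dist(x_0,\bigcup\FF_{j-1})>0$, and let $U$ be the closed ball with center $x_0$ and radius $\rho/2$. If $\gamma$ is a polygonal path in $U$ from $x_0$ to a boundary point $x_1$, then
$$
D_{j-1}(x_0,x_1)\leq3q^{12}\ell_j(\gamma).
$$
\end{lemma}
\begin{proof}
After a dilation we may assume that $\rho=1$. Then $B_{j-1}(x_0)$ includes the unit ball, and
\begin{equation}\label{comp}
\tfrac12B_{j-1}(x_0)\subset B_{j-1}(x)\subset\tfrac32B_{j-1}(x_0)\qquad(x\in U).
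\end{equation}
Fix $v\in B_{j-1}(x_0)$.

{\em The flats near $U$.} Take $C\in\FF_{j-1}$ with $r_C(x_0)=1$. For a $j$-dimensional $A\in\FF$, Lemma~\ref{angle} gives
\begin{equation}\label{normal}
\begin{split}
|A^\perp v|&\leq|C^\perp v|+|A^\perp\vec Cv|\\
&\leq1+2\sqrt d\,(1+r_A(x_0))\leq q\max\{1,r_A(x_0)\}.
\end{split}
\end{equation}
Let $\AAA$ be the set of $j$-dimensional $A\in\FF$ with $r_A(x_0)\leq1$. It has at most $q$ members. For $A,B\in\AAA$ put $\delta(A,B)=\min_U(r_A+r_B)$, and let $y\in U$ attain this minimum. By (\ref{comp}), Lemma~\ref{angle} applies at $y$ to $v/2$ and to every vector of length $1/2$. Hence
\begin{equation}\label{parallel}
|B^\perp\vec Av|\leq q\,\delta(A,B),\qquad\|B^\perp\vec A\|\leq q\,\delta(A,B).
\end{equation}
We have $r_B(\pi_Ay)\leq\delta(A,B)$, and $|\pi_Ax-\pi_Ay|\leq1$ for $x\in U$. So the second inequality in (\ref{parallel}) implies
\begin{equation}\label{close}
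r_B(x)\leq r_A(x)+2q\,\delta(A,B)\qquad(x\in U).
\end{equation}

{\em The tree.} Put $s=1/(96q^4)$. Add to $\AAA$ a symbol $*$, and set $r_*\equiv s$ and $\delta(A,*)=s$. Take a spanning tree of $\AAA\cup\{*\}$ of minimal total $\delta$-weight, and root it at $*$. By minimality, every edge on the path in the tree between $A$ and $B$ has weight at most $\delta(A,B)$.

Define affine functions by $\Psi_*(x)=\langle v,x\rangle$, and $\Psi_B=\Psi_A\circ\pi_B$ if $A$ is the parent of $B$. Their gradients are $v_*=v$ and $v_B=\vec Bv_A$. By (\ref{normal}) we have $|v_B-v|\leq|v_A-v|+q$. Therefore $|v_A-v|\leq q^2$ for all $A$.

We claim that if $A$ is the parent of $B$, then
\begin{equation}\label{edge}
|v_A-v_B|\leq\frac qs\,\delta(A,B),\qquad|\Psi_A(x)-\Psi_B(x)|\leq\frac qs\,\delta(A,B)\,r_B(x).
\end{equation}
Note that $v_A-v_B=B^\perp v_A$. For $A=*$ the first inequality is (\ref{normal}). For $A\neq*$ we have $v_A=\vec Av+\vec A(v_A-v)$, and (\ref{parallel}) gives
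$$
|B^\perp v_A|\leq q(1+q^2)\delta(A,B)\leq(q/s)\,\delta(A,B).
$$
The second inequality in (\ref{edge}) follows from the first, because $\Psi_A(x)-\Psi_B(x)=\langle B^\perp v_A,x-\pi_Bx\rangle$.

Now let $A,B$ be any two vertices, let $x\in U$, and put $\Delta=r_A(x)+r_B(x)$. The path between $A$ and $B$ has at most $q$ edges, each of weight at most $\Delta$. Every vertex $E\neq*$ on it is joined to one of its ends by a subpath avoiding $*$. So $r_E(x)\leq3q^2\Delta$ by (\ref{close}). Summing (\ref{edge}) along the path, we obtain with $\Lambda=3q^4/s=288q^8$ that
\begin{equation}\label{jet}
\begin{split}
|v_A-v_B|&\leq\Lambda\,(r_A(x)+r_B(x)),\\
|\Psi_A(x)-\Psi_B(x)|&\leq\Lambda\,(r_A(x)+r_B(x))^2.
\end{split}
\end{equation}

{\em The potential.} On $U$ define
$$
\Psi=\min_{A\in\AAA\cup\{*\}}\bigl(\Psi_A+4\Lambda r_A^2\bigr).
$$
Since $\Lambda s^2=1/32$, the term $A=*$ and (\ref{jet}) with $B=*$ give
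\begin{equation}\label{osc}
-\tfrac1{16}\leq\Psi(x)-\langle v,x\rangle\leq\tfrac18\qquad(x\in U).
\end{equation}
Suppose that the minimum at $x\in U$ is attained by $A$, and let $\xi$ be the gradient of $\Psi_A+4\Lambda r_A^2$ at $x$. For any vertex $B$, minimality and (\ref{jet}) give $4r_A^2\leq4r_B^2+(r_A+r_B)^2$ at $x$. Hence $r_A(x)\leq2r_B(x)$, and
\begin{equation}\label{grad}
|\xi-v_B|\leq|v_A-v_B|+8\Lambda r_A(x)\leq19\Lambda r_B(x).
\end{equation}
If $B\in\AAA$, then $B^\perp v_B=0$, and so $|B^\perp\xi|\leq19\Lambda r_B(x)$.

If $B\in\FF_j\setminus\AAA$, then $r_B(x)\geq r_B(x_0)/2\geq1/2$. Moreover $|B^\perp v|\leq q\,r_B(x_0)$, either by (\ref{normal}) or because $v\in B_{j-1}(x_0)$. Using (\ref{grad}) for the vertex $*$, we again get
$$
|B^\perp\xi|\leq2q\,r_B(x)+19\Lambda s\leq19\Lambda r_B(x).
$$
As $19\Lambda\leq q^{12}$, we have proved that $\xi\in q^{12}B_j(x)$.

{\em Conclusion.} The function $\Psi\circ\gamma$ is continuous and piecewise quadratic. At all but finitely many times its derivative is $\langle\xi,\gamma'\rangle$ for some $\xi$ as above. Thus $\Psi(x_1)-\Psi(x_0)\leq q^{12}\ell_j(\gamma)$. We combine this with (\ref{osc}) and take the maximum over $v$:
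$$
\|x_1-x_0\|_{j-1,x_0}\leq q^{12}\ell_j(\gamma)+\tfrac14.
$$
The left-hand side is at least $|x_1-x_0|=1/2$, so it is at most $2q^{12}\ell_j(\gamma)$. By (\ref{comp}), the segment from $x_0$ to $x_1$ has $\ell_{j-1}$-length at most $3q^{12}\ell_j(\gamma)$.
\end{proof}

Cutting an arbitrary path into such pieces yields the upper bound. It holds for affine subspaces as well.

\begin{theorem}\label{upperthm}
There is an absolute constant $C_0$ such that
\begin{equation}\label{metric}
|a-b|^2\leq(K+2)^{C_02^d}D_\FF(a,b).
\end{equation}
Consequently, successive projections $z_0,\dots,z_n$ onto $K$ affine subspaces of $\R^d$, taken in any order, satisfy
$$
|z_0-z_n|^2\leq(K+2)^{C_02^d}\sum_{i=1}^n|z_i-z_{i-1}|^2.
$$
\end{theorem}
\begin{proof}
Let $1\leq j\leq d-1$ and $q_j=10dN_j$. We first show that
\begin{equation}\label{descent}
D_{j-1}(a,b)\leq3q_j^{12}D_j(a,b).
\end{equation}
Let $\gamma$ be a polygonal path from $a$ to $b$. The members of $\FF_{j-1}$ have codimension at least two. So for almost every $e\in\R^d$, the translate $\gamma+e$ has positive distance from all of them.

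Put $x_0=a+e$. Given a point $x_i$ of $\gamma+e$, let $x_{i+1}$ be the first later point whose distance from $x_i$ is $\frac12\dist(x_i,\bigcup\FF_{j-1})$. The process stops at some $x_m$, because the path has finite Euclidean length. Since $\{b\}\in\FF_{j-1}$, we then have $|b+e-x_m|\leq\frac12|x_m-b|$, whence $|x_m-b|\leq2|e|$. Lemma~\ref{local} and (\ref{step}) for the flats $\{a\}$ and $\{b\}$ give
$$
D_{j-1}(a,b)\leq\tfrac12|e|^2+3q_j^{12}\ell_j(\gamma+e)+2|e|^2.
$$
By upper semicontinuity and Fatou's lemma, $\limsup_{e\to0}\ell_j(\gamma+e)\leq\ell_j(\gamma)$. This proves (\ref{descent}).

The family $\FF_0$ consists of at most $N_0$ points, and $\|h\|_{0,x}$ is $|h|$ times the distance from $x$ to the nearest of them. Let $R$ be the set of their distances from $a$. It contains $0$ and $|a-b|$, and it cuts the interval between these two numbers into at most $N_0$ pieces, of lengths $\lambda_i$ say. Therefore
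$$
D_0(a,b)\geq\int_0^{|a-b|}\dist(t,R)\,dt=\frac14\sum\lambda_i^2\geq\frac{|a-b|^2}{4N_0}.
$$
Since $N_1\cdots N_{d-1}\leq N_0$, this and (\ref{descent}) imply
$$
|a-b|^2\leq4\cdot3^d(10d)^{12d}N_0^{13}\,D_\FF(a,b),
$$
which gives (\ref{metric}).

For the last assertion, omit any projections onto the whole space and take $a=z_0$, $b=z_n$. By (\ref{step}), $D_\FF(a,b)\leq\frac12\sum|z_i-z_{i-1}|^2$.
\end{proof}

\section{The dimension and the constants are of optimal order}\label{sharp}

We begin with the inequality (\ref{kkm}).

\begin{theorem}\label{growth}
There is an absolute constant $C$ such that
$$
K^{2^{d/6-4}}\leq c(K,d)\leq K^{C2^d}\qquad\text{for all }K\geq3,\ d\geq30.
$$
The upper bound holds for every $d$.
\end{theorem}
\begin{proof}
For linear subspaces we have $\sum|z_i-z_{i-1}|^2=|z_0|^2-|z_n|^2$. Also, $K+2\leq K^2$, and $c(K,d)$ is nondecreasing in $d$. So the upper bound follows from Theorem~\ref{upperthm}.

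For the lower bound let $k=\lfloor d/6\rfloor-1\geq4$ and $Q=K^{2^{k-2}}\geq81$. As $(K-1)^2\geq K$, Theorem~\ref{lower} gives $c(K,d)\geq(Q^2-1)/4\geq Q$. Finally, $k-2\geq d/6-4$.
\end{proof}

By the second part of Theorem~\ref{lower}, the exponent $C2^d$ cannot be replaced by any number smaller than $2^{d-2}$. We do not know whether $2^{d-2}$ is the exact exponent for fixed $d$ and $K\to\infty$.

Next we turn to the extension theorem of \cite{KKM2}. Let $W(K,d)$ be the infimum of the numbers $W$ with the following property. For all subspaces $L_1,\dots,L_K$ of $\R^d$ and all points $a,b$ with $|a-b|=1$, there is a differentiable $\Phi:\R^d\to\R$ such that
$$
\Phi(b)-\Phi(a)=1,\qquad\nabla\Phi(L_i)\subset L_i\text{ for all }i,\qquad\nabla\Phi\text{ is $W$-Lipschitz}.
$$
We obtain such a function by applying the regularization of Lasry and Lions \cite{LL} to the distance $D_\FF$.

\begin{theorem}\label{whitney}
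For all $K$ and all $d\geq2$,
$$
2c(K,d)\leq W(K,d)\leq4(K+2)^{C_02^d}.
$$
\end{theorem}
\begin{proof}
Scale a sequence (\ref{iter}) with $z_0\neq z_n$ so that $|z_0-z_n|=1$, and take $\Phi$ for $a=z_0$, $b=z_n$. The vector $\nabla\Phi(z_i)$ is orthogonal to $z_i-z_{i-1}$. Hence $|\Phi(z_i)-\Phi(z_{i-1})|\leq\frac W2|z_i-z_{i-1}|^2$, and summation gives the first inequality.

For the second, build $\FF$ from $a$, $b$ and those $L_i$ which are proper subspaces. Define $\Phi_0=\min\{D_\FF(a,\cdot),D_\FF(a,b)\}$, which is bounded and continuous, and
$$
\Phi_1(x)=\min_z\bigl(\Phi_0(z)+|x-z|^2\bigr),\qquad\Phi_2(x)=\max_y\bigl(\Phi_1(y)-2|x-y|^2\bigr).
$$
The function $\Phi_1-|\cdot|^2$ is concave, and $\Phi_2+2|\cdot|^2$ is convex. Further,
$$
\Phi_2(x)-2|x|^2=\max_y\bigl(\Phi_1(y)-|y|^2-|y-2x|^2\bigr)
$$
is concave, being a partial maximum of a jointly concave function. Thus $\Phi_2$ is differentiable and its gradient is $4$-Lipschitz.

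Let $A\in\FF$, and let $z$ attain the minimum in $\Phi_1(x)$. Varying $z$ orthogonally to $A$ and using (\ref{step}), we get
$$
2|A^\perp(x-z)|\leq r_A(z)\leq r_A(x)+|A^\perp(x-z)|.
$$
So $|A^\perp(x-z)|\leq r_A(x)$. For $h\perp A$ this gives $\Phi_1(x+h)\leq\Phi_1(x)+2|h|r_A(x)+|h|^2$. Exchanging $x$ and $x+h$, we arrive at
$$
|\Phi_1(x+h)-\Phi_1(x)|\leq|h|\,(2r_A(x)+3|h|).
$$
Now let $x\in A$, and let $y$ attain the maximum in $\Phi_2(x)$. The same variation gives $4r_A(y)=4|A^\perp(y-x)|\leq2r_A(y)$. Hence $y\in A$, and $\nabla\Phi_2(x)=4(y-x)$ is parallel to $A$.

If $A=\{x\}$, the argument shows that $y=z=x$. Therefore $\Phi_2(a)=0$ and $\Phi_2(b)=D_\FF(a,b)$. By (\ref{metric}), the function $\Phi=\Phi_2/D_\FF(a,b)$ is as required.
\end{proof}

Finally we show that the dimension in Theorem~\ref{universal} is of the least possible order.

\begin{theorem}\label{optimal}
For $n\in\NN$ and $0<\eps\leq1/4$, let $d(n,\eps)$ be the least $d\geq n$ for which $\R^d$ has three subspaces whose words approximate every contraction of $\R^n$ in the sense of {\rm(\ref{univ})}. There are absolute constants $c_1,c_2>0$ such that
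$$
c_1\Bigl(n+\log_2\log_2\frac1\eps\Bigr)\leq d(n,\eps)\leq c_2\Bigl(n+\log_2\log_2\frac1\eps\Bigr).
$$
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{universal}. For the lower bound, let $d=d(n,\eps)$, and let $w$ be a word satisfying (\ref{univ}) for $T=-I$. Then $|e_1-we_1|^2\geq(2-\eps)^2\geq2$, while $1-|we_1|^2\leq2\eps$. By Theorem~\ref{growth},
$$
1/\eps\leq c(3,d)\leq3^{C2^d}.
$$
So $\log_2\log_2(1/\eps)$ exceeds $d$ by at most an absolute constant. Together with $d\geq n\geq1$, this proves the theorem.
\end{proof}

\end{document}
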